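\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf A short proof of sharp asymptotic stability for the\\ incompressible porous media equation on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Li and Y.~Li recently proved that, for every $s>2$, small $H^s(\R^2)$ perturbations of the density $-x_2$ in the incompressible porous media equation exist globally and tend to zero in $H^s$. We give a short, self-contained proof of their theorem. We keep their weight and make two simplifications. First, a Leibniz rule for the Riesz transform $\cR_1$ and one pointwise bound on a symbol replace the multilinear analysis of the weighted energy. Second, we obtain decay in $L^2$ by comparing the solution with its own horizontal translates, so that no change to density coordinates is needed.
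\end{abstract}

\tableofcontents

\section{Introduction}

A fluid of density $\rho$ that moves through a porous medium according to Darcy's law obeys the incompressible porous media (IPM) system
\[
\partial_t\rho+u\cdot\nabla\rho=0,\qquad u=-\nabla p-(0,\rho),\qquad \nabla\cdot u=0,
\]
with velocity $u=(u_1,u_2)$ and pressure $p$. We work on $\R^2$, near the state of rest $\rho=-x_2$. In terms of $\theta=\rho+x_2$ and the Riesz transforms $\cR_j=\partial_j(-\Delta)^{-1/2}$, the system reads
\begin{equation}\label{ipm}
\partial_t\theta+u\cdot\nabla\theta=\cR_1^2\theta,\qquad
u=(-\cR_1\cR_2\theta,\ \cR_1^2\theta).
\end{equation}

\subsection{Known results}

The local theory of IPM goes back to C\'ordoba, Gancedo and Orive \cite{CGO}. Elgindi \cite{E} proved that $-x_2$ is asymptotically stable under very regular perturbations. On $\R^2$, Bianchini, Crin-Barat and Paicu \cite{BCP} lowered the requirement to $H^s$ with $s>3$; see also Jo and Kim \cite{JK}. Periodic channels were treated by Castro, C\'ordoba and Lear \cite{CCL} and by Park \cite{P}, and Bianchini, Jo, Park and Wang \cite{BJPW} reached all $s>2$ on $\mathbb T\times\R$. This range cannot be enlarged to $s=2$, by the ill-posedness theorem of Bianchini, C\'ordoba and Mart\'inez-Zoroa \cite{BCM}.

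Two independent papers recently covered all $s>2$ on $\R^2$. Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} prove the global bound \eqref{bound} below by estimating $\nabla u_2$ in $L^1_tL^\infty_x$, using anisotropic Besov spaces in isopycnal (density) coordinates. They also obtain a critical Besov result and, for more localized data, decay rates; we do not recover these. Li and Li \cite{LL} prove \eqref{bound} by a weighted energy method, and they also prove the convergence \eqref{conv} in the top norm.

\subsection{Main theorem}

We reprove the main theorem of \cite{LL} in full.

\begin{Theorem}\label{thm}
Let $s>2$. There are $\varepsilon_s,C_s>0$ with the following property. If $\|\theta_0\|_{H^s}\le\varepsilon_s$, then \eqref{ipm} has a unique solution $\theta\in C([0,\infty);H^s(\R^2))$ with $\theta(0)=\theta_0$, and
\begin{gather}
\sup_{t\ge0}\|\theta(t)\|_{H^s}^2+\int_0^\infty\|\cR_1\theta(t)\|_{H^s}^2\dd t\le C_s\|\theta_0\|_{H^s}^2,\label{bound}\\
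\lim_{t\to\infty}\|\theta(t)\|_{H^s}=0.\label{conv}
\end{gather}
\end{Theorem}

Two ideas in our proof are due to Li and Li: the weight $(1-\partial_2\theta)^{-2\sigma}$, and the passage from lower norms to $H^s$ by integrating the energy identity backwards and letting $\sigma\uparrow s$. We use none of their estimates. The two long parts of their proof are replaced as follows.
\begin{itemize}
\item In \cite{LL} the horizontal and vertical derivatives are estimated separately, the weight is expanded inside the energy integrals, and the resulting multilinear forms of every order are bounded case by case, according to which frequencies are largest. Here there is one isotropic energy, and there are two bilinear estimates, Lemmas \ref{lem:leibniz} and \ref{lem:comm}.
\item In \cite{LL} decay in $L^2$ is proved by transforming the equation and Darcy's law to density coordinates and applying a convergence lemma for the forced linear equation. Here it follows from the $L^2$ identity for the difference between $\theta$ and a translate of $\theta$.
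\end{itemize}
Beyond elementary Fourier analysis, we rely only on the textbook theory of linear transport equations.

\subsection{Difficulties and strategy of the proof}

The linear term dissipates only $\cR_1\theta$, and only in $L^2_t$. Every error in the energy estimate must therefore contain \emph{two} factors controlled by $\cR_1\theta$. As is known from earlier work (see \cite{JK,BJPW,LL}), the one obstruction is the stretching term $\int\partial_2u_2\,|\Lambda^s\theta|^2$, where $\Lambda=(-\Delta)^{1/2}$. The weight $w$ of \cite{LL} cancels it. The price is that the equation is now tested against $w\Lambda^s\theta$, and $w$ does not commute with $\cR_1$.

We treat $w\Lambda^s\theta$ as a single test function. Lemma \ref{lem:comm} estimates the remaining nonlinearity against an arbitrary $g$, in terms of $\|g\|_{L^2}$ and $\|\cR_1g\|_{L^2}$. All that is left is to bound $\cR_1(w\Lambda^s\theta)$, and this is done by the Leibniz rule
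\[
\|\cR_1(ab)\|_{L^2}\lesssim\|\partial_1a\|_{L^2}\|b\|_{L^2}+\|a\|_{H^{s-1}}\|\cR_1b\|_{L^2}.
\]
Related inequalities are known when both factors have a horizontal derivative. Demmel and Wiedemann \cite{DW} prove $\|\cR_1(f^2)\|_{L^2}\lesssim\|f\|_{L^2}\|\partial_1f\|_{L^2}$, and Sun and Zhang \cite[Lemma A.1]{SZ} give a bilinear version for $\cR_1\cR_2$. For our purpose it is essential that $b$ need only be in $L^2$.

The same rule yields decay. Let $v$ be the difference between $\theta$ and its horizontal translate by $h$. The total variation of $\|v\|_{L^2}^2$ after time $T$ is bounded by the dissipation remaining after $T$, uniformly in $h$. For fixed $h$, the function $v$ is small whenever $\partial_1\theta$ is small. For fixed time and large $h$, on the other hand, $\|v\|_{L^2}^2$ is close to $2\|\theta\|_{L^2}^2$. Hence $\|\theta(T)\|_{L^2}^2$ is bounded by the remaining dissipation.

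\section{The weighted energy \texorpdfstring{$E_\sigma$}{E}}

Fix $s>2$. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $s$. In particular, constants never depend on the auxiliary exponent $\sigma\in[0,s]$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2)$, use the unitary Fourier transform, and normalize $\|g\|_{H^r}^2=\|g\|^2+\|\Lambda^rg\|^2$. Set
\[
X=\|\theta\|_{H^s},\qquad Y=\|\cR_1\theta\|_{H^s},\qquad \omega(\xi)=\frac{|\xi_1|}{|\xi|}.
\]
Since $s>2$, the space $H^{s-1}$ is a Banach algebra, and the Cauchy--Schwarz inequality gives $\|\widehat a\|_{L^1}\lesssim\|a\|_{H^{s-1}}$. Thus
\begin{equation}\label{sob}
\big\||\xi|\,\widehat g\big\|_{L^1}+\|\Lambda^\sigma g\|\lesssim\|g\|_{H^s}\qquad(0\le\sigma\le s).
\end{equation}
Because $|\widehat u|=\omega|\widehat\theta|$ and $\partial_1=\Lambda\cR_1$, we also have
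\begin{equation}\label{diss}
\|\nabla u\|_{L^\infty}+\|\partial_1\theta\|_{L^\infty}+\|\partial_1\theta\|+\|\partial_1\partial_2\theta\|\lesssim Y.
\end{equation}

\subsection{Construction of \texorpdfstring{$E_\sigma$}{E}}

Let $\theta$ be a solution of \eqref{ipm}, continuous in time with values in $H^s$, such that $|\partial_2\theta|\le\frac12$. For $0\le\sigma\le s$ put
\[
f=\Lambda^\sigma\theta,\qquad w=(1-\partial_2\theta)^{-2\sigma},\qquad E_\sigma=\int_{\R^2}wf^2\dd x,
\]
and remove the stretching term from the commutator by defining
\begin{equation}\label{N}
N=\Lambda^\sigma(u\cdot\nabla\theta)-\dv(uf)-\sigma(\partial_2u_2)f.
\end{equation}
Write $D_t=\partial_t+u\cdot\nabla$. Applying $\Lambda^\sigma$ and $\partial_2$ to \eqref{ipm}, and using $\cR_1^2\theta=u_2$, we get
\begin{equation}\label{two}
D_tf=\cR_1^2f-\sigma(\partial_2u_2)f-N,\qquad
D_t\partial_2\theta=(1-\partial_2\theta)\,\partial_2u_2-\partial_2u_1\,\partial_1\theta.
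\end{equation}
The second equation gives
\[
D_tw=2\sigma w\Big(\partial_2u_2-\frac{\partial_2u_1\,\partial_1\theta}{1-\partial_2\theta}\Big),
\]
so the terms with $\partial_2u_2$ cancel in $D_t(wf^2)$. We integrate in $x$ and use that $\cR_1$ is skew-adjoint:
\begin{equation}\label{identity}
\frac12E_\sigma'+\|\cR_1f\|^2
=-\big\langle\cR_1f,\cR_1\big((w-1)f\big)\big\rangle-\langle N,wf\rangle
-\sigma\int_{\R^2}\frac{\partial_2u_1\,\partial_1\theta}{1-\partial_2\theta}\,wf^2\dd x.
\end{equation}

This computation needs no regularity beyond $H^s$. The field $u$ is Lipschitz and divergence-free, so its flow preserves Lebesgue measure. By Lemma \ref{lem:comm} below, both right-hand sides in \eqref{two} are bounded in $L^2$ on compact time intervals. By uniqueness for the linear transport equation, $f$ and $\partial_2\theta$ are given by integrating \eqref{two} along the flow. They are thus absolutely continuous along almost every trajectory, where the chain rule applies. Fubini's theorem now shows that $E_\sigma$ is locally absolutely continuous and that \eqref{identity} holds for almost every $t$.

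\subsection{Estimates for \texorpdfstring{$E_\sigma$}{E}}

\begin{Proposition}\label{prop:energy}
There are $\delta_0\in(0,1]$ and $C_0>0$, depending only on $s$, such that the following holds. Let $\theta\in C(I;H^s)$ solve \eqref{ipm} on an interval $I$, with $X\le\delta_0$. Then for every $\sigma\in[0,s]$,
\begin{gather}
\tfrac12\|\Lambda^\sigma\theta\|^2\le E_\sigma\le2\|\Lambda^\sigma\theta\|^2,\label{equiv}\\
\Big|\tfrac12E_\sigma'+\|\cR_1\Lambda^\sigma\theta\|^2\Big|\le C_0XY^2\qquad\text{a.e. on }I.\label{energy}
\end{gather}
\end{Proposition}

\subsubsection{Two bilinear estimates}

In this subsection $\xi,\eta,\zeta\in\R^2$ are always related by $\zeta=\xi+\eta$. Any two of them can serve as the variables of a double integral, with Jacobian one.

\begin{Lemma}[Leibniz rule]\label{lem:leibniz}
For $a\in H^{s-1}$ and $b\in L^2$,
\[
\|\cR_1(ab)\|\lesssim\|\partial_1a\|\,\|b\|+\|a\|_{H^{s-1}}\|\cR_1b\|.
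\]
\end{Lemma}

\begin{proof}
Let $A=|\widehat a|$ and $B=|\widehat b|$. By duality it suffices to bound
\[
\iint\omega(\zeta)A(\xi)B(\eta)G(\zeta),\qquad\text{where }G\ge0,\ \|G\|=1.
\]
Since $\int_\R\omega(\zeta)^2\dd\zeta_2=\pi|\zeta_1|$, we have $\int_{|\zeta_1|\le2\lambda}\omega(\zeta)^2\dd\zeta=4\pi\lambda^2$. Therefore, for any $F,H\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\begin{aligned}
\iint_{|\eta_1|\le|\xi_1|}\omega(\zeta)F(\xi)H(\eta)G(\zeta)
&\le\Big(\iint_{|\zeta_1|\le2|\xi_1|}\omega(\zeta)^2F(\xi)^2\Big)^{1/2}\Big(\iint H(\eta)^2G(\zeta)^2\Big)^{1/2}\\
&=2\sqrt\pi\,\|\xi_1F\|\,\|H\|.
\end{aligned}
\end{equation}
We divide the domain into three regions.
\begin{itemize}
\item $|\eta_1|\le|\xi_1|$. By \eqref{cs}, the contribution is at most $2\sqrt\pi\,\|\partial_1a\|\|b\|$.
\item $|\xi_1|<|\eta_1|$ and $|\eta|\le2|\xi|$. Here $A(\xi)B(\eta)\le2|\xi|A(\xi)\cdot|\eta|^{-1}B(\eta)$. By \eqref{cs} with $\xi$ and $\eta$ exchanged, the contribution is at most $4\sqrt\pi\,\|\nabla a\|\|\cR_1b\|$.
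\item $|\xi_1|<|\eta_1|$ and $|\eta|>2|\xi|$. Here $|\zeta_1|\le2|\eta_1|$ and $|\zeta|\ge|\eta|/2$, so $\omega(\zeta)\le4\omega(\eta)$. By Young's inequality, the contribution is at most $4\|\widehat a\|_{L^1}\|\cR_1b\|$.
\end{itemize}
Finally, $\|\nabla a\|+\|\widehat a\|_{L^1}\lesssim\|a\|_{H^{s-1}}$.
\end{proof}

\begin{Lemma}[Commutator estimate]\label{lem:comm}
Let $\theta\in H^s$ and $0\le\sigma\le s$, and let $u$ and $N$ be given by \eqref{ipm} and \eqref{N}. Then $N\in L^2$, and for every $g\in L^2$,
\[
|\langle N,g\rangle|\lesssim Y^2\|g\|+XY\|\cR_1g\|.
\]
\end{Lemma}

\begin{proof}
Write $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$. From $\widehat u(\xi)=\xi_1|\xi|^{-2}(\xi_2,-\xi_1)\widehat\theta(\xi)$ we find
\[
\widehat N(\zeta)=-\frac{i}{2\pi}\int m(\xi,\eta)\frac{\xi_1}{|\xi|^2}\,\widehat\theta(\xi)\widehat\theta(\eta)\dd\xi,\qquad
m=\big(|\zeta|^\sigma-|\eta|^\sigma\big)\,\xi\wedge\eta-\sigma\xi_1\xi_2|\eta|^\sigma.
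\]
We claim that
\begin{equation}\label{symbol}
|m|\lesssim\Omega\,\big(|\xi|^2|\eta|^\sigma+|\xi|^{\sigma+1}|\eta|\big),\qquad\text{where }\Omega=\omega(\eta)+\omega(\zeta).
\end{equation}
Since $\xi\wedge\eta=\zeta\wedge\eta$ and $\xi_1=\zeta_1-\eta_1$,
\begin{equation}\label{null}
|\xi\wedge\eta|\le\Omega\,|\zeta||\eta|,\qquad|\xi_1|\le\Omega\max(|\zeta|,|\eta|).
\end{equation}
If $|\eta|<2|\xi|$, then $|\eta|,|\zeta|\le3|\xi|$, and \eqref{symbol} follows from \eqref{null} term by term. If $|\eta|\ge2|\xi|$, Taylor's formula gives
\[
|\zeta|^\sigma-|\eta|^\sigma=\sigma|\eta|^{\sigma-2}\,\xi\cdot\eta+O\big(|\xi|^2|\eta|^{\sigma-2}\big),
\]
uniformly in $\sigma\in[0,s]$. By \eqref{null} and $|\zeta|\le2|\eta|$, the remainder contributes $O(\Omega|\xi|^2|\eta|^\sigma)$ to $m$. The rest of $m$ is
\[
\sigma|\eta|^{\sigma-2}\big[(\xi\cdot\eta)\,\xi\wedge\eta-\xi_1\xi_2|\eta|^2\big]
=\sigma|\eta|^{\sigma-2}\,\eta_1\big[(\xi_1^2-\xi_2^2)\eta_2-2\xi_1\xi_2\eta_1\big],
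\]
which has modulus at most $\sigma\,\omega(\eta)|\xi|^2|\eta|^\sigma$. This proves \eqref{symbol}. Consequently
\[
\int|\widehat N|\,|\widehat g|\lesssim\iint\big(\omega(\eta)+\omega(\zeta)\big)\big(|\xi||\eta|^\sigma+|\xi|^\sigma|\eta|\big)\,
|\widehat{\cR_1\theta}(\xi)|\,|\widehat\theta(\eta)|\,|\widehat g(\zeta)|.
\]
The factor $\omega(\eta)$ turns $|\widehat\theta(\eta)|$ into $|\widehat{\cR_1\theta}(\eta)|$, and the factor $\omega(\zeta)$ turns $|\widehat g(\zeta)|$ into $|\widehat{\cR_1g}(\zeta)|$. In each of the four resulting terms we apply Young's inequality, with the function multiplied by $|\xi|$ or $|\eta|$ in $L^1$ and the other two in $L^2$. By \eqref{sob}, the terms with $\omega(\eta)$ are $\lesssim Y^2\|g\|$, and those with $\omega(\zeta)$ are $\lesssim XY\|\cR_1g\|$. In particular $\|N\|\lesssim X^2$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:energy}}

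\begin{proof}
The Taylor coefficients of $(1-z)^{-2\sigma}$ are nonnegative and at most those of $(1-z)^{-2s}$. Since $H^{s-1}$ is an algebra, for $\delta_0$ small we get
\[
\|w-1\|_{H^{s-1}}\le(1-CX)^{-2s}-1\lesssim X.
\]
Decreasing $\delta_0$, we may assume $|\partial_2\theta|\le\frac12$ and $\frac12\le w\le2$, which gives \eqref{equiv}. By the chain rule and \eqref{diss}, $\|\partial_1w\|\lesssim\|\partial_1\partial_2\theta\|\lesssim Y$. Moreover $\|f\|\lesssim X$ and $\|\cR_1f\|\lesssim Y$ by \eqref{sob}. Lemma \ref{lem:leibniz} with $a=w-1$ and $b=f$ now yields
\[
\big\|\cR_1\big((w-1)f\big)\big\|\lesssim XY,\qquad\text{and hence}\qquad\|\cR_1(wf)\|\lesssim Y.
\]
So the first term on the right of \eqref{identity} is $O(XY^2)$. The second is $O(XY^2)$ by Lemma \ref{lem:comm} with $g=wf$. The third is $O(X^2Y^2)$ by \eqref{diss}. This proves \eqref{energy}.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2}-convergence and horizontal translations}

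\begin{Proposition}\label{prop:L2}
Let $\theta\in C([0,\infty);H^s)$ solve \eqref{ipm}, with $X\le1$ and $Y\in L^2(0,\infty)$. Then
\[
\|\theta(T)\|^2\lesssim\int_T^\infty Y^2\dd t\qquad\text{for all }T\ge0.
\]
\end{Proposition}

\begin{proof}
For $h>0$, the translate $\theta^h(t,x)=\theta(t,x_1+h,x_2)$ also solves \eqref{ipm}, with the translated velocity $u^h$. The difference $v=\theta^h-\theta$ belongs to $C^1([0,\infty);L^2)$ and satisfies
\[
\partial_tv+u^h\cdot\nabla v=\cR_1^2v+(\cR_1\cR_2v)\,\partial_1\theta-(\cR_1^2v)\,\partial_2\theta.
\]
Testing with $v$, we obtain
\[
\frac12\frac{\rm d}{{\rm d}t}\|v\|^2=-\|\cR_1v\|^2+\langle\cR_1\cR_2v,\,v\,\partial_1\theta\rangle+\big\langle\cR_1v,\,\cR_1(v\,\partial_2\theta)\big\rangle.
\]
For every $h$ we have $\|v\|\le2X$ and $\|\cR_1v\|\le2Y$. Hence $\|v\,\partial_1\theta\|\lesssim XY$ by \eqref{diss}, and $\|\cR_1(v\,\partial_2\theta)\|\lesssim XY$ by \eqref{diss} and Lemma \ref{lem:leibniz} with $a=\partial_2\theta$, $b=v$. Thus
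\begin{equation}\label{var}
\Big|\frac{\rm d}{{\rm d}t}\|v\|^2\Big|\lesssim Y^2,\qquad\text{uniformly in }h.
\end{equation}
Choose $t_n\to\infty$ with $Y(t_n)\to0$. For fixed $h$,
\[
\|v(t_n)\|\le h\,\|\partial_1\theta(t_n)\|\lesssim h\,Y(t_n)\longrightarrow0.
\]
Integrating \eqref{var} over $[T,t_n]$ and letting $n\to\infty$ gives
\[
\|\theta^h(T)-\theta(T)\|^2\lesssim\int_T^\infty Y^2\dd t,
\]
with a constant independent of $h$. As $h\to\infty$, the translates $\theta^h(T)$ tend weakly to zero in $L^2$, so the left side tends to $2\|\theta(T)\|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\begin{proof}
\emph{Local solutions.} It is standard that \eqref{ipm} has a unique maximal solution $\theta\in C([0,T^*);H^s)$, and that $T^*=\infty$ if $X$ stays bounded. We recall why. By \cite[Theorems 3.14 and 3.19]{BCD}, if $V\in L^\infty(0,T;H^s)$ is divergence-free, $F\in L^1(0,T;H^s)$ and $g_0\in H^s$, then $\partial_tg+V\cdot\nabla g=F$, $g(0)=g_0$, has a unique solution $g\in C([0,T];H^s)$, and
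\[
\|g\|_{L^\infty_tH^s}\lesssim\big(\|g_0\|_{H^s}+\|F\|_{L^1_tH^s}\big)\exp\big(C\|V\|_{L^1_tH^s}\big).
\]
So the iterates defined by $\theta^0=0$ and $\partial_t\theta^{n+1}+u^n\cdot\nabla\theta^{n+1}=\cR_1^2\theta^n$, $\theta^{n+1}(0)=\theta_0$, are bounded in $H^s$ up to a time depending only on a bound for $\|\theta_0\|_{H^s}$. They converge in $C_tL^2$, because
\[
\tfrac{\rm d}{{\rm d}t}\|\theta^{n+1}-\theta^n\|\le(1+\|\nabla\theta^n\|_{L^\infty})\|\theta^n-\theta^{n-1}\|.
\]
The limit lies in $L^\infty_tH^s$ and solves \eqref{ipm}, so it lies in $C_tH^s$ by the linear result. The same $L^2$ estimate gives uniqueness.

\medskip
\emph{The global bound.} Let $\delta=\min\{\delta_0,1/(4C_0)\}$ and $\varepsilon_s=\delta/4$, and put $E=E_0+E_s$. As long as $X\le\delta$, Proposition \ref{prop:energy} with $\sigma=0$ and $\sigma=s$ gives
\[
\tfrac12X^2\le E\le2X^2,\qquad \tfrac12E'+Y^2\le2C_0XY^2\le\tfrac12Y^2.
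\]
Therefore
\begin{equation}\label{global}
\tfrac12X(t)^2+\int_0^tY^2\dd\tau\le2X(0)^2,
\end{equation}
and in particular $X(t)\le2\varepsilon_s=\delta/2$. By continuity, $X$ never reaches $\delta$. Hence $T^*=\infty$ and \eqref{global} holds for all $t$, which proves \eqref{bound}.

\medskip
\emph{Convergence.} Proposition \ref{prop:L2} shows that $\|\theta(t)\|\to0$. We finish with the limiting argument of \cite{LL}. For $0\le\sigma<s$, interpolation and \eqref{equiv} give $E_\sigma(t)\to0$ as $t\to\infty$. By \eqref{energy}, $|E_\sigma'|\lesssim Y^2$. Integrating from $T$ to $\infty$, we get
\[
\|\Lambda^\sigma\theta(T)\|^2\le2E_\sigma(T)\lesssim\int_T^\infty Y^2\dd t,
\]
with a constant independent of $\sigma$. By Fatou's lemma on the Fourier side, the same bound holds for $\sigma=s$. Thus
\[
\|\theta(T)\|_{H^s}^2\lesssim\int_T^\infty\|\cR_1\theta(t)\|_{H^s}^2\dd t,
\]
and the right side tends to zero as $T\to\infty$ by \eqref{bound}. This is \eqref{conv}.
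\end{proof}

\end{document}
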